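\documentclass[twoside,a4paper,12pt,centertags]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{{\mathbf R}}
\newcommand{\C}{{\mathbf C}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\T}{{\mathbf T}}
\newcommand{\mF}{{\mathcal F}}
\newcommand{\mG}{{\mathcal G}}
\newcommand{\mH}{{\mathcal H}}
\newcommand{\mJ}{{\mathcal J}}
\newcommand{\mK}{{\mathcal K}}
\newcommand{\mN}{{\mathcal N}}
\newcommand{\mP}{{\mathcal P}}
\newcommand{\mV}{{\mathcal V}}
\newcommand{\dom}{\textsf{D}}
\newcommand{\nul}{\textsf{N}}
\newcommand{\ran}{\textsf{R}}
\newcommand{\clos}[1]{\overline{#1}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
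\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\supp}{supp}

\title[The square root problem for Maxwell's equations]{The Kato square root problem for Maxwell's equations with mixed boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q61, 47A60, 47B44, 35J57}

\begin{document}
\maketitle

\section{Introduction}

Let $\Omega\subset\R^3$ be a bounded smooth domain with boundary $\Sigma$, let $\Sigma_1$ be an open subset of $\Sigma$, and put $\Sigma_0=\Sigma\setminus\Sigma_1$. In $\mH=L_2(\Omega;\C^3)$, let $S$ be the closure of $\curl$ acting on those $u\in\mH$ which have $\curl u\in\mH$ and vanish near $\Sigma_0$. Give $\mV=\dom(S)$ the graph norm.

A bounded measurable $3\times3$ matrix function $A$ is \emph{accretive} if $\re(A(x)v,v)\ge\kappa|v|^2$ for some $\kappa>0$, almost all $x$ and all $v\in\C^3$. The form
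$$
J_A[u,v]=\int_\Omega\left(A\curl u\cdot\clos{\curl v}+u\cdot\clos v\right)dx,\qquad u,v\in\mV,
$$
then defines the maximal accretive \emph{Maxwell operator} $L_A=I+S^*AS$. The matrix $A^{-1}$ is the permeability, $\Sigma_0$ is a perfect conductor, and $\Sigma_1$ is a magnetic wall: in the weak sense, $\nu\times u=0$ on $\Sigma_0$ and $\nu\times A\curl u=0$ on $\Sigma_1$. We say that $L_A$ has the \emph{Kato property} if $\dom(\sqrt{L_A})=\mV$. The two norms are then equivalent by the closed graph theorem.

Whether the square root of an operator has the domain of its form was asked by Kato \cite{Kato1}, and for mixed boundary value problems by Lions \cite{Lions}. For abstract forms the answer is no, by an example of McIntosh \cite{Mc72}. For operators $-\divv A\nabla$ it is yes on $\R^n$ \cite{AHLMT}, and on strongly Lipschitz domains with Dirichlet or Neumann conditions \cite{AT}. Axelsson, Keith and McIntosh \cite{AKM} answered Lions' question for these operators when the domain and the partition of its boundary are bi-Lipschitz images of smooth ones. Egert, Haller-Dintelmann and Tolksdorf \cite{EHT} then showed that it is enough for $\Sigma_0$ to be a \emph{$2$-set}, meaning that $\Sigma_0\cap B(x,r)$ has area comparable to $r^2$ for $x\in\Sigma_0$ and $r\le1$. Locally uniform domains are treated in \cite{BEH}, and Robin conditions in \cite{BR}. For the full de Rham complex, which includes $\curl$, the Kato property holds on closed manifolds \cite{AKMinv} and on strongly Lipschitz domains with a single boundary condition \cite{MM}.

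These results suggest that the partition should matter as little for $\curl$ as it does for $\nabla$, at least when $A$ is smooth. We show that this is false, and we find exactly the smooth coefficients for which it is true. Write a constant accretive matrix $M$ as $M\xi=M^s\xi+w\times\xi$, where $M^s=\frac12(M+M^T)$ and $w\in\C^3$, and set
\begin{equation}\label{symbol}
\lambda_M(\eta)=\sqrt{\eta\cdot\cof(M^s)\eta}+i\,w\cdot\eta,\qquad\eta\in\R^3\setminus\{0\}.
\end{equation}
Here $\cof$ denotes the cofactor matrix, the dot product is bilinear, and the root has positive real part.

\begin{thm}\label{criterion}
Let $A$ be accretive and smooth on $\clos\Omega$. The following are equivalent.
\begin{enumerate}
\item[(i)] $L_A$ has the Kato property for every open set $\Sigma_1\subset\Sigma$.
\item[(ii)] $L_A$ has the Kato property for every Jordan domain $\Sigma_1\subset\Sigma$ whose boundary is rectifiable and is smooth except at one point.
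\item[(iii)] For each $p\in\Sigma$, the argument of $\lambda_{A(p)^{-1}}$ is constant on $T_p\Sigma\setminus\{0\}$.
\end{enumerate}
\end{thm}

Condition (iii) holds if each $A(p)$ is a multiple of a Hermitian matrix, or commutes with the rotations about the normal at $p$. For most coefficients it fails. For example, the real matrix $M\xi=\xi+\epsilon e_1\times\xi$ has $\lambda_M(\eta)=|\eta|+i\epsilon\eta_1$. On the ball, a single partition defeats every constant matrix which is not covered by the spectral theorem.

\begin{thm}\label{ball}
Let $\Omega$ be the unit ball, and let $\mu$ be a positive nondecreasing function with $\mu(r)/r\to\infty$ as $r\to0$. There is a homeomorphism $\rho$ of $\Sigma$, which is a diffeomorphism away from three points and satisfies $|\rho^{\pm1}(x)-\rho^{\pm1}(y)|\lesssim\mu(|x-y|)$, such that the image $\Sigma_1$ of a hemisphere under $\rho$ has the following properties.
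\begin{enumerate}
\item[(a)] For a constant accretive matrix $A$, the operator $L_A$ has the Kato property if and only if $A$ is a complex multiple of a Hermitian matrix.
\item[(b)] For each $0<\kappa<1$ there is $c>0$ such that
$$\|\sqrt{L_A}-\sqrt{L_{A'}}\|_{\mV\to\mH}\ge c$$
whenever $A$ and $A'$ are non-proportional constant Hermitian matrices with spectra in $[\kappa,1/\kappa]$.
\item[(c)] The boundary of $\Sigma_1$ is rectifiable, and $\Sigma_0$ is a $2$-set.
\end{enumerate}
\end{thm}

The condition on $\mu$ is sharp: if $\rho$ is bi-Lipschitz, then the Kato property holds for all bounded measurable accretive $A$ (Proposition \ref{bilip}). By (c), the theorem of \cite{EHT} applies to this very partition, so it has no analogue for Maxwell's equations. Part (b) bears on the original use of square roots in hyperbolic equations, where one wants to differentiate $\sqrt{L_A}$ along a self-adjoint family \cite{Mc84,Yagi}. Along the family $A=\operatorname{diag}(1,1,s)$, $s>0$, our square roots are nowhere norm continuous.

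Theorem \ref{criterion} and Theorem \ref{ball}(a) hold equally for $I+\curl A\curl-\nabla\divv$ (Remark \ref{hodge}). Thus Lions' question has a negative answer for a strongly elliptic system with constant coefficients on a ball, with two classical local boundary conditions separated by a Jordan curve.

The obstruction is that a thin slot in a conductor acts as a capacitor. Above its resonant frequency the magnetic field does not see the slot, while below that frequency the magnetic potential must take the same value at its two ends. A tree of slots of very different widths therefore imposes any prescribed sequence of identifications on the boundary values of the potential. We show that such identifications can imitate an arbitrary chain of real linear constraints (Theorem \ref{realise}). A suitable chain then turns the Kato property into the boundedness of a Wiener--Hopf factor of a function built from $\lambda_M$.

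The use of widely separated scales together with the unboundedness of the conjugate function on $L_\infty$ goes back to \cite{Mc72}. Thin connections are a familiar source of nonlocal couplings in homogenisation; see for example \cite{CS}. The proof that (iii) implies (i) uses a variant of the multiplier criteria in \cite{Mc85,AMN}, after a block factorisation which isolates the harmonic fields.

\section{Resolvent estimates for perturbed Maxwell operators}\label{statement}

In this section we pass from square roots to resolvents, and state the geometric theorem on which the negative results rest. We write $\dom$, $\nul$ and $\ran$ for domains, null spaces and ranges, and $a\lesssim b$ for $a\le Cb$ with $C$ independent of the variables being estimated.

The operator $S^*$ is a restriction of the distributional $\curl$. Its domain contains every $G\in C^\infty(\clos\Omega;\C^3)$ which vanishes near $\clos{\Sigma_1}$, because $\supp G\cap\supp u$ is compact in $\Omega$ when $u$ vanishes near $\Sigma_0$. Multiplication by a smooth scalar function preserves $\dom(S)$ with bounded commutator, and so it preserves $\dom(S^*)$.

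Let $M=A^{-1}$. For $t>0$ put $R_t=(I+t^2ASS^*)^{-1}$. That is, $R_tF\in\dom(S^*)$ is determined by
$$
(MR_tF,G)+t^2(S^*R_tF,S^*G)=(MF,G)\quad\text{for all }G\in\dom(S^*).
$$
Testing with $R_tF$, or with $R_tF-F$ when $F\in\dom(S^*)$, gives
\begin{align}
\|R_tF\|+t\|S^*R_tF\|&\lesssim\|F\|,&&F\in\mH,\label{r1}\\
\|R_tG-G\|+t\|S^*R_tG\|&\lesssim t\|S^*G\|,&&G\in\dom(S^*),\label{r2}\\
\|R_tASE\|&\lesssim t^{-1}\|E\|,&&E\in\mV.\label{r3}
\end{align}
The defining equation also shows that $S^*R_1:\mH\to\mV$ is bounded, and that
\begin{equation}\label{r4}
I-R_1=ASS^*R_1,\qquad R_tASE=AS(I+t^2S^*AS)^{-1}E,\quad E\in\mV.
\end{equation}
For $\mathbf t=(t_0>\dots>t_n>0)$ and $\alpha\in\{-1,0,1\}^n$, set
$$Z_A(\mathbf t,\alpha)=\sum_{k=1}^n\alpha_k(R_{t_k}-R_{t_{k-1}}).$$

\begin{lem}\label{uncond}
The following estimates hold uniformly in $n$, $\mathbf t$ and $\alpha$.
\begin{enumerate}
\item[(a)] If $L_A$ has the Kato property, then $\|Z_A(\mathbf t,\alpha)\|\lesssim1+nt_0$.
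\item[(b)] If $A,A'$ are constant Hermitian matrices with spectra in $[\kappa,1/\kappa]$, then
$$\|Z_A(\mathbf t,\alpha)-Z_{A'}(\mathbf t,\alpha)\|\le C_\kappa\left(\|\sqrt{L_A}-\sqrt{L_{A'}}\|_{\mV\to\mH}+nt_0\right).$$
\end{enumerate}
\end{lem}

\begin{proof}
Let $f(z)=\sum\alpha_k\big((1+t_k^2z)^{-1}-(1+t_{k-1}^2z)^{-1}\big)$. For $\re z\ge0$ we have
$$|f(z)|\le\int_0^\infty\frac{|z|\,d\tau}{|1+\tau z|^2}\le\frac\pi2,$$
so $\|f(S^*AS)\|\le\pi/2$ by von Neumann's inequality. By (\ref{r4}),
\begin{equation}\label{three}
Z_A(\mathbf t,\alpha)=\big(ASL_A^{-1/2}\big)\,f(S^*AS)\,\big(L_A^{1/2}S^*R_1\big)+Z_A(\mathbf t,\alpha)R_1 .
\end{equation}
The Kato property makes the two outer factors bounded. The last term has norm $\lesssim nt_0$ by (\ref{r1}) and (\ref{r2}). This proves (a).

In (b), let $d=\|\sqrt{L_A}-\sqrt{L_{A'}}\|_{\mV\to\mH}$. Since $J_A[u,u]=\|\sqrt{L_A}u\|^2$, we have $|((A-A')Su,Su)|\lesssim d\|u\|_\mV^2$. Every vector in $\C^3$ equals $\xi\times v$ for some $\xi\in\R^3$ and $v\in\C^3$. Taking $u=N^{-1}e^{iN\xi\cdot x}\psi(x)v$ with $\psi\in C_c^\infty(\Omega)$ and $N\to\infty$, we obtain $|A-A'|\lesssim d$.

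Each of the three factors in (\ref{three}) now changes by $O(d)$ when $A$ is replaced by $A'$. For the outer factors, use that $\sqrt{L_A}:\mV\to\mH$ is an isomorphism with bounds depending only on $\kappa$, and that $S^*R_1:\mH\to\mV$ is Lipschitz in $A$. The middle factor is holomorphic in $A$ and bounded by $\pi/2$ on the set of all accretive matrices, so Cauchy's estimate applies.
\end{proof}

Our model operators act in $\mK=L_2(\R^3_+;\C^3)$, where $\R^3_+=\{x_3>0\}$ has boundary $\R^2$. Let $\dot H^1=\{u\in L_6(\R^3_+):\nabla u\in\mK\}$, and let $\gamma$ be the trace operator. Recall that $C_c^\infty(\clos{\R^3_+})$ is dense in $\dot H^1$, that $\nabla\dot H^1$ is the space of curl free fields in $\mK$, and that
$$\mG_0=\{\nabla u:u\in\dot H^1,\ \gamma u=0\}$$
is the closure of $\nabla C_c^\infty(\R^3_+)$.

\begin{defn}
A \emph{flag} is a chain $\mN=(N_0,\dots,N_n)$ of spaces
$$N_k=\mG_0+\operatorname{span}\{\nabla\phi_1,\dots,\nabla\phi_k\},$$
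where $\phi_1,\dots,\phi_n\in\dot H^1$ are real valued and have linearly independent traces. For a constant accretive matrix $M$ and a closed subspace $N\subset\mK$, the projection $P^M_N$ is defined by $P^M_NF\in N$ and $M(F-P^M_NF)\perp N$. We put
$$Z^M(\mN,\alpha)=\sum_{k=1}^n\alpha_k\big(P^M_{N_k}-P^M_{N_{k-1}}\big).$$
\end{defn}

By the Lax--Milgram lemma, $P_N^M$ is bounded uniformly in $N$. If an increasing sequence of closed subspaces has dense union in $N$, then the corresponding projections converge strongly to $P^M_N$.

\begin{thm}\label{realise}
Let $\Sigma_1'\subset\Sigma$ be a smooth open set, let $\mP$ be a finite subset of its relative boundary, let $\mF$ be a countable family of flags, and let $\mu$ be as in Theorem \ref{ball}. There are rotations $O_p$, $p\in\mP$, taking $e_3$ to the inward normal at $p$, and a homeomorphism $\rho$ of $\Sigma$, such that the following holds with $\Sigma_1=\rho(\Sigma_1')$.
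\begin{enumerate}
\item[(a)] The map $\rho$ is a diffeomorphism of $\Sigma\setminus\mP$, and $|\rho^{\pm1}(x)-\rho^{\pm1}(y)|\lesssim\mu(|x-y|)$. The boundary of $\Sigma_1$ has finite length, and $\Sigma_0$ is a $2$-set.
\item[(b)] For each $p\in\mP$ and $\mN=(N_0,\dots,N_n)\in\mF$ there are bounded operators $W_i:\mK\to\mH$ and numbers $t^i_0>\dots>t^i_n>0$, with $t_0^i\to0$ as $i\to\infty$, such that
$$\|W_iF\|\to\|F\|\quad\text{and}\quad\|R_{t_k^i}W_iF-W_iP^{M_p}_{N_k}F\|\to0$$
for all $F\in\mK$, all $k$, and all accretive $A$ continuous on $\clos\Omega$. Here $M_p=O_p^TA(p)^{-1}O_p$.
\end{enumerate}
\end{thm}

Section \ref{proof} is devoted to the proof. For this $\Sigma_1$ we have $\|Z^{M_p}(\mN,\alpha)F\|=\lim_i\|Z_A(\mathbf t^i,\alpha)W_iF\|$, and similarly for differences. So Lemma \ref{uncond} shows that
\begin{equation}\label{nec1}
\sup_{\mN\in\mF,\,\alpha}\|Z^{M_p}(\mN,\alpha)\|<\infty\quad\text{if $L_A$ has the Kato property,}
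\end{equation}
and that, for $A$ and $A'$ as in Lemma \ref{uncond}(b),
\begin{equation}\label{nec2}
\sup_{\mN\in\mF,\,\alpha}\|Z^{M_p}(\mN,\alpha)-Z^{M'_p}(\mN,\alpha)\|\le C_\kappa\|\sqrt{L_A}-\sqrt{L_{A'}}\|_{\mV\to\mH}.
\end{equation}

\subsection{Boundary symbols}

We now identify (\ref{symbol}) as a Dirichlet-to-Neumann symbol. Let $M$ be constant and accretive, let $0\ne\xi\in\R^2$, and put $\eta=e_3\times\xi$. The function $e^{i\xi\cdot x-\tau x_3}$ solves $\divv M\nabla u=0$ precisely when $\sigma=M_{33}\tau-ie_3\cdot M^s\xi$ satisfies
$$\sigma^2=M_{33}\,\xi\cdot M^s\xi-(e_3\cdot M^s\xi)^2=\eta\cdot\cof(M^s)\eta .$$
By accretivity no root $\tau$ is purely imaginary. Deforming $M$ to $I$ shows that exactly one root has $\re\tau>0$, and we choose this one. Replacing $\xi$ by $-\xi$ changes the signs of both roots, so the chosen value of $\sigma$ is even in $\xi$. The conormal derivative $-e_3\cdot M\nabla u$ equals $(\sigma+iw\cdot\eta)u$. Integration by parts in $x_3$ gives $\re(\sigma+iw\cdot\eta)\ge\kappa|\xi|$, where $\kappa$ is the accretivity constant of $M$. Taking even parts shows that $\re\sigma>0$, so $\sigma+iw\cdot\eta=\lambda_M(\eta)$. Consequently, with the unitary Fourier transform,
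\begin{equation}\label{dtn}
(M\nabla u,\nabla v)=\int_{\R^2}\lambda_M(e_3\times\xi)\,\widehat{\gamma u}\,\clos{\widehat{\gamma v}}\,d\xi\quad\text{if $u,v\in\dot H^1$ and $M\nabla u\perp\mG_0$.}
\end{equation}
For rotations $O$ we have $\lambda_{O^TMO}(\eta)=\lambda_M(O\eta)$. Hence $\lambda_M$ is well defined and real analytic on $\R^3\setminus\{0\}$, with $\re\lambda_M(\eta)\ge\kappa|\eta|$. If $M$ is Hermitian with spectrum in $[\kappa,1/\kappa]$, then $\lambda_M(\eta)/|\eta|\in[\kappa,1/\kappa]$ by Dirichlet's principle.

\begin{lem}\label{rigid}
Fix three distinct planes through a common line in $\R^3$ containing the origin.
\begin{enumerate}
\item[(a)] If $\arg\lambda_M$ is constant on each plane, then $M$ is a multiple of a Hermitian matrix.
\item[(b)] If $M,M'$ are positive Hermitian and $\lambda_M/\lambda_{M'}$ is constant on each plane, then $M$ and $M'$ are proportional.
\end{enumerate}
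\end{lem}

\begin{proof}
In both cases the three constants agree on the common line. Note also that a linear or quadratic form which vanishes on the three planes is zero.

In (a), let $\theta$ be the common argument and put $\tilde M=e^{-i\theta}M$, $\tilde w=e^{-i\theta}w$. Separating even and odd parts, we find that $\eta\cdot\cof(\tilde M^s)\eta>0$ and $i\tilde w\cdot\eta\in\R$ on the planes. Hence $\cof(\tilde M^s)$ is real and $\tilde w$ is purely imaginary. As $M^s$ is accretive it is invertible, and so $\tilde M^s=cB$ with $c\in\C$ and $B$ real and symmetric. Since $\xi\cdot M^s\xi\ne0$ for real $\xi\ne0$, we may take $B$ positive definite. Then $\cof(\tilde M^s)=c^2\cof B$ forces $c^2>0$. So $\tilde M^s$ is real, and $\tilde M$ is Hermitian.

In (b) we may scale $M'$ so that $\lambda_M=\lambda_{M'}$ on the planes. Then $w=w'$ and $\cof(M^s)=\cof(M'^s)$. A positive definite $3\times3$ matrix is determined by its cofactor matrix.
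\end{proof}

\section{The Kato square root estimate for Maxwell operators on domains}

We begin by deducing the negative results from Theorem \ref{realise}. What is needed is a supply of bad flags.

\begin{prop}\label{flags}
There is a countable family $\mF$ of flags with the following properties.
\begin{enumerate}
\item[(a)] If $M$ is accretive and $\arg\lambda_M$ is not constant on $\R^2\setminus\{0\}$, then
$$\sup_{\mN\in\mF,\,\alpha}\|Z^M(\mN,\alpha)\|=\infty.$$
\item[(b)] If $M,M'$ are Hermitian with spectra in $[\kappa,1/\kappa]$, and $\lambda_M/\lambda_{M'}$ is not constant on $\R^2\setminus\{0\}$, then
$$\sup_{\mN\in\mF,\,\alpha}\|Z^M(\mN,\alpha)-Z^{M'}(\mN,\alpha)\|\ge2\kappa.$$
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem \ref{ball}]
Apply Theorem \ref{realise} to this family, with $\Sigma_1'$ a hemisphere and $\mP$ three equally spaced points on the equator. This gives $\rho$ and (c). The three tangent planes are as in Lemma \ref{rigid}. If $L_A$ has the Kato property, then (\ref{nec1}) and Proposition \ref{flags}(a) show that $\arg\lambda_{A^{-1}}$ is constant on each of them. So $A$ is a multiple of a Hermitian matrix. Conversely, an accretive multiple of a Hermitian matrix equals $zA_0$ with $A_0$ positive and $\re z>0$. Then $L_A=I+zS^*A_0S$ has the Kato property by the spectral theorem. Part (b) follows from Lemma \ref{rigid}(b), Proposition \ref{flags}(b) and (\ref{nec2}).
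\end{proof}

\begin{proof}[Proof that (ii) implies (iii) in Theorem \ref{criterion}]
Given $p\in\Sigma$, apply Theorem \ref{realise} with $\mP=\{p\}$ and with $\Sigma_1'$ a small smooth disc having $p$ on its boundary. Then use (\ref{nec1}) and Proposition \ref{flags}(a).
\end{proof}

\begin{proof}[Proof of Proposition \ref{flags}]
Let $I_\pm\subset\R\setminus\{0\}$ be compact intervals with rational endpoints. Put $I(\theta)=I_-$ for $0<\theta<1$, $I(\theta)=I_+$ for $1<\theta<\pi$, and $I(-\theta)=-I(\theta)$. For $q\in L_2(\T)$, where $\T=\R/2\pi\Z$, define $f_q$ on $\R^2$ by
$$
\widehat{f_q}(\xi)=\frac{q(\xi_1)}{(|\xi|\,|I(\xi_1)|)^{1/2}}\quad\text{if $|\xi_1|<\pi$ and $\xi_2\in I(\xi_1)$,}
$$
and $\widehat{f_q}(\xi)=0$ otherwise. The least value of $\|\nabla u\|$ among $u\in\dot H^1$ with trace $f_q$ is $\|q\|$. Let $\phi_j$ be the harmonic extension of $f_q$ for $q=e^{ij\theta}$. It is real valued. Let $\mF$ consist of the flags generated by $(\phi_j)_{-l\le j\le l}$, for all $l$ and all choices of $I_\pm$.

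Let $X_k\subset L_2(\T)$ be the closed span of $\{e^{ij\theta}:j\le k\}$. As $l\to\infty$, the spaces $\mG_0+\operatorname{span}\{\nabla\phi_j:-l\le j\le k\}$ increase to a dense subspace of
$$N_k^\infty=\{\nabla u:\gamma u=f_q,\ q\in X_k\}.$$
By (\ref{dtn}), if $\gamma u=f_q$ then $P^M_{N_k^\infty}\nabla u$ is the gradient of a function with trace $f_{p_kq}$. Here $p_kq\in X_k$ is determined by $b\,(q-p_kq)\perp X_k$, where
$$
b(\theta)=\frac1{|I(\theta)|}\int_{I(\theta)}\frac{\lambda_M(-s,\theta,0)}{(\theta^2+s^2)^{1/2}}\,ds .
$$
Set $z_m=\sum_{|k|\le m}(-1)^k(p_k-p_{k-1})$, and use primes for the objects associated with $M'$. By strong convergence as $l\to\infty$, the suprema in (a) and (b) are at least $\sup_m\|z_m\|$ and $\sup_m\|z_m-z_m'\|$ respectively.

The function $b$ is bounded, accretive and piecewise smooth, with jumps only at $0$, $\pm1$ and $\pi$. Write $\log b=\sum c_je^{ij\theta}$ and $b=b_+b_-$, where $\log b_-=\sum_{j<0}c_je^{ij\theta}$. Recall that the conjugate function $\tilde v$ of a real $v$ with $\|v\|_\infty<\pi/2$ satisfies $e^{|\tilde v|}\in L_1$ \cite[VII.2.11]{Zyg}. Taking $v=\arg b$, we see that $b_+$ and $\clos{1/b_-}$ are outer functions in the Hardy space $H_2$. Thus $e^{ij\theta}/b_-\in X_j$, while $b\,e^{ij\theta}/b_-\perp X_{j-1}$. So $p_k$ fixes $e^{ij\theta}/b_-$ if $k\ge j$ and annihilates it if $k<j$. Therefore
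\begin{equation}\label{shift}
z_m(q/b_-)=q(\cdot+\pi)/b_-
\end{equation}
for trigonometric polynomials $q$ of degree at most $m$.

Let $r(\theta)=b_-(\theta+\pi)/b_-(\theta)$, and let $\beta=\log b(1+)-\log b(1-)$. Subtracting a sawtooth function from $\log b$, and noting that $b$ is smooth near $1+\pi$, we get
\begin{equation}\label{log}
\log r(\theta)=\pm\frac{i\beta}{2\pi}\log|\theta-1|+O(1)\quad\text{as }\theta\to1,
\end{equation}
with a fixed sign. Moreover $\log r$ is continuous on a punctured neighbourhood of $1$.

In case (a), analyticity and homogeneity show that $\arg\lambda_M(-s,1,0)$ is not constant in $s$. We can therefore choose short intervals $I_\pm$ for which $\im\beta\ne0$. Suppose that $\|z_m\|\le C$ for all $m$. By (\ref{shift}),
$$\int_\T|q(\theta)|^2|b_-(\theta+\pi)|^{-2}d\theta\le C^2\int_\T|q(\theta)|^2|b_-(\theta)|^{-2}d\theta$$
for all trigonometric polynomials $q$. Letting $|q|^2$ run through translates of the Fej\'er kernels gives $|r|\ge1/C$ almost everywhere. Since $r(\theta)r(\theta+\pi)=1$, also $|r|\le C$. This contradicts (\ref{log}).

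In case (b), $b$ and $b'$ take values in $[\kappa,1/\kappa]$, and in the same way we can choose $I_\pm$ so that the real numbers $\beta$ and $\beta'$ differ. Now $|b_-|$ is a constant multiple of $b^{1/2}$. Hence $|r|\ge\kappa$, and the functions $e^{ij\theta}/b_-$ form a Riesz basis. So $z_m$ converges strongly to $q\mapsto r\,q(\cdot+\pi)$, and $\sup_m\|z_m-z'_m\|\ge\|r-r'\|_\infty$. By (\ref{log}), a continuous argument of $r/r'$ is unbounded as $\theta\downarrow1$. There are thus points of continuity at which $r/r'<0$, and at these points $|r-r'|\ge2\kappa$.
\end{proof}

As (i) clearly implies (ii), it remains to show that (iii) implies (i). Fix $0<s<1/2$. Let $Y=[\mH,\dom(S^*)]_s$ be the complex interpolation space, and let $Y^*\supset\mH$ be its antidual.

\begin{lem}\label{suff}
Let $M=A^{-1}$. Suppose that there are bounded invertible operators $T$ and $B$ on $\mH$, with $B$ positive and self-adjoint, such that $T$ and $B^{-1}T^*M^*$ are bounded on $Y$. Then $\mV\subset\dom(\sqrt{L_A})$.
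\end{lem}

\begin{proof}
For $t\le1$, the equation defining $R_t$ shows that $t^2\|S^*R_tF\|$ is bounded by a constant times the norm of $MF$ in the antidual of $\dom(S^*)$. Interpolating this estimate, and also (\ref{r2}), with (\ref{r1}), we obtain
$$\|tS^*R_tF\|\lesssim\min\{t^s\|F\|_Y,\ t^{-s}\|MF\|_{Y^*}\},\qquad0<t\le1.$$
The operator $K=I+B^{-1}SS^*$ is self-adjoint for the inner product $(B\cdot,\cdot)$, with form domain $\dom(S^*)$. Hence $Y=\dom(K^{s/2})$. Given $F\in\mH$, write $T^{-1}F=\sum_{j\ge0}F_j$, with $F_j$ in the spectral subspace of $K$ for $[4^j,4^{j+1})$. Then $\sum\|F_j\|^2\approx\|F\|^2$ and $\|TF_j\|_Y\lesssim2^{js}\|F_j\|$. For $G\in Y$ we also have
$$|(MTF_j,G)|=|(BF_j,B^{-1}T^*M^*G)|\lesssim2^{-js}\|F_j\|\,\|G\|_Y.$$
Thus $\|tS^*R_tTF_j\|\lesssim\min\{2^jt,(2^jt)^{-1}\}^s\|F_j\|$, and Schur's test gives
$$\int_0^1\|tS^*R_tF\|^2\,\frac{dt}t\lesssim\|F\|^2.$$
Put $L=S^*AS$ and take $F=ASu$ with $u\in\mV$. By (\ref{r4}), $\int_0^1\|tL(I+t^2L)^{-1}u\|^2\,dt/t$ is finite. For a maximal accretive $L$, this condition characterises $\dom(\sqrt L)=\dom(\sqrt{I+L})$; see \cite[Chapters 6 and 7]{Haase}.
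\end{proof}

\begin{proof}[Proof that (iii) implies (i) in Theorem \ref{criterion}]
Condition (iii) passes to $A^*$, because $\lambda_{M^*}=\clos{\lambda_M}$. If $\mV$ is contained in both $\dom(\sqrt{L_A})$ and $\dom(\sqrt{L_{A^*}})$, then it equals both \cite{Kato2,Lions}. So it suffices to construct $T$ and $B$ as in Lemma \ref{suff}.

Decompose $\mH=\mH_0\oplus\mH_1\oplus\mH_2$ orthogonally, where $\mH_0=\nabla H^1_0(\Omega)$, $\mH_1$ consists of the gradients of harmonic functions in $H^1(\Omega)$, and $\mH_2=(\nabla H^1(\Omega))^\perp$. Let $P_0,P_1,P_2$ be the projections. Since $H_0^1\subset\dom(S^*)$ and $[L_2,H^1_0]_s=H^s$, we have $H^s\subset Y$. Since $\mH_0\subset\nul(S^*)$, the norms of $Y$ and $\mH$ are equivalent on $\mH_0$. A divergence free field with zero normal component and square integrable curl lies in $H^1$ \cite{ABDG}. So $P_2$ maps $\dom(S^*)$ into $H^1$, and hence maps $Y$ into $H^s$. In particular, all three projections are bounded on $Y$.

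Let $\Pi_0$ and $\Pi$ be the projections onto $\mH_0$ and $\nabla H^1(\Omega)$ for which $M(F-\Pi_0F)\perp\mH_0$ and $M(F-\Pi F)\perp\nabla H^1(\Omega)$. By $H^2$ regularity for the conormal problem with smooth coefficients, $\Pi$ is bounded on $H^1$, and so on $H^s$. It follows that
$$T=I-\Pi_0P_1-\Pi P_2$$
is bounded on $Y$. As $(T-I)^3=0$, it is invertible on both $\mH$ and $Y$. Define $\Pi_0'$, $\Pi'$ and $T'$ in the same way from $M^*$. The orthogonality relations defining these projections show that
$$T^*M^*T'=C_0\oplus C_1\oplus C_2$$
is block diagonal, with $C_2=P_2M^*(I-\Pi')|_{\mH_2}$. Note that $C_2P_2$ maps $Y$ into $H^s$.

Identify $\mH_1$ with $H^{1/2}(\Sigma)/\C$ by taking the trace of the potential. Then $C_1$ represents the form $(\Lambda^*f,g)_{L_2(\Sigma)}$, where $\Lambda$ is the Dirichlet-to-Neumann operator of $\divv M\nabla$. The operator $\Lambda$ is an elliptic pseudodifferential operator of order one, whose principal symbol at $p$ is that of the frozen half-space problem \cite[Chapter 11]{Grubb}. By (\ref{dtn}) this symbol is $\lambda(p,\xi)=\lambda_{M(p)}(\nu\times\xi)$, with $\nu$ the inward normal. Condition (iii) says that $\clos\lambda=a|\lambda|$ for a smooth function $a$ of $p$ alone. Extend $a$ smoothly to $\clos\Omega$.

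The null spaces of $\Lambda$ and $\Lambda^*$ are the constants. By \cite{Seeley}, $|\Lambda|=(\Lambda^*\Lambda)^{1/2}$ is pseudodifferential with principal symbol $|\lambda|$. Its form defines a positive invertible operator $B_1$ on $\mH_1$. Put $B=I\oplus B_1\oplus I$. Then
$$B^{-1}T^*M^*=(C_0\oplus B_1^{-1}C_1\oplus C_2)\,T'^{-1},$$
and only the middle block remains to be estimated on $Y$.

Let $\nabla u\in\mH_1\cap Y$, where $u$ has mean zero, and write $B_1^{-1}C_1\nabla u=\nabla v$. The operator $|\Lambda|^{-1}\Lambda^*$ differs from multiplication by $a$ by an operator of order $-1$. So, modulo constants,
$$v=au+v_1+v_0,\qquad\|v_1\|_{H^2}+\|v_0\|_{H^1_0}\lesssim\|\nabla u\|.$$
Thus $\nabla v$ is the sum of $a\nabla u$, a field in $H^1$, and a field in $\mH_0$. Multiplication by $a$ is bounded on $Y$, and we conclude that $\|\nabla v\|_Y\lesssim\|\nabla u\|_Y$.
\end{proof}

The sharpness of Theorem \ref{ball} follows from \cite{AKMinv} by a standard reflection, which we include for completeness.

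\begin{prop}\label{bilip}
Let $\Sigma_1$ be the image of a smooth open subset of $\Sigma$ under a bi-Lipschitz homeomorphism of $\clos\Omega$. Then $L_A$ has the Kato property for every bounded measurable accretive $A$.
\end{prop}

\begin{proof}
Regard $u$ as a $1$-form and $\curl$ as $d$. The definition of $S$ is invariant under bi-Lipschitz pullbacks. Halving the angle around the smooth interface, we may replace $\clos\Omega$ by a smooth manifold with corners whose two faces are $\Sigma_0$ and $\clos{\Sigma_1}$. Four copies of it glue to a closed manifold $X$, with commuting reflections $\sigma_0,\sigma_1$ in the faces. Give $X$ a smooth invariant metric. The original inner product on $1$-forms, and the form $(A\cdot,\cdot)$ on $2$-forms, extend invariantly. They are represented by a bounded accretive multiplication operator $B$, which we take to be $I$ in degrees $0$ and $3$.

By \cite[Section 7]{AKMinv}, $D=d+B^{-1}d^*B$ has a bounded holomorphic functional calculus on $X$, so $\dom(\sqrt{D^2})=\dom(D)$. On $1$-forms, the operator $L=B^{-1}d^*Bd$ vanishes on $\nul(d)$ and equals $D^2$ on the $B$-orthogonal complement of $\nul(d)$. Hence $\dom(\sqrt L)=\dom(d)$.

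The forms with $\sigma_0^*u=-u$ and $\sigma_1^*u=u$ reduce $L$, and restriction identifies them with $\mH$. Those in $\dom(d)$ correspond exactly to $\mV$. Indeed, even reflection preserves $\dom(d)$, and so does odd reflection of a form which vanishes near $\Sigma_0$. Conversely, smooth forms with these symmetries are dense in the graph norm, by averaging. Their tangential parts vanish on $\Sigma_0$, so cutting them off at distance $\delta$ from $\Sigma_0$ costs $O(\delta^{1/2})$ in that norm. Thus $I+L$ restricts to $L_A$.
\end{proof}

A bi-Lipschitz map of the sphere extends radially to the ball, so the proposition applies to such maps.

\begin{rem}\label{hodge}
Let $S_0$ be the closure of $\nabla$ on the $H^1$ functions vanishing near $\Sigma_0$. The form $J_A[u,v]+(S_0^*u,S_0^*v)$ defines the strongly elliptic system $I+\curl A\curl-\nabla\divv$, with relative boundary conditions on $\Sigma_0$ and absolute ones on $\Sigma_1$. Since $\ran(S_0)\subset\nul(S)$, this operator is the direct sum of $L_A$ on $\nul(S)^\perp$ and a self-adjoint operator on $\nul(S)$. It therefore has the Kato property exactly when $L_A$ does.

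Also, the operators $\Gamma(u,v)=(0,Su)$, $B_1=I\oplus0$ and $B_2=0\oplus A$ satisfy hypotheses (H1--7) of \cite{AKM} for every $\Sigma_1$. So the coercivity hypothesis (H8) cannot be removed from \cite[Theorem 2.4]{AKM}, even for constant coefficients on a ball.
\end{rem}

\section{Proof of Theorem \ref{realise}}\label{proof}

We first imitate a flag by identifications among small discs in $\R^2$. We then enforce these identifications by slots, and finally place shrunken copies of the resulting patterns on $\Sigma$. The coefficients $A$ enter only in the last step.

For an open set $U\subset\R^2$, let
$$\mJ(U)=\{\curl E:E\in C_c^\infty(\clos{\R^3_+};\C^3),\ \supp E\cap\R^2\subset U\}.$$
For $J=\curl E$ in this space and $u\in\dot H^1$ we have
\begin{equation}\label{flux}
\int_{\R^3_+}J\cdot\nabla u=-\int_{\R^2}J_3\,\gamma u,\qquad J_3=\partial_1E_2-\partial_2E_1 .
\end{equation}
Any field orthogonal to $\mJ(U)$ is curl free. Hence
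\begin{equation}\label{perp}
\mJ(U)^\perp=\{\nabla u:u\in\dot H^1,\ \gamma u\text{ is locally constant in }U\}.
\end{equation}
In particular, $\mJ=\mJ(\R^2)$ is dense in $\mG_0^\perp$.

\subsection{Identifications among discs}

The following counting lemma is what converts linear constraints into identifications.

\begin{lem}\label{walk}
Let $\Phi(q)\in\Z^n$ and $g_q\in\C$ be given for $q$ in a finite set, and suppose that $\sum_qg_q\Phi_j(q)=0$ for $j\le k$. Let $\psi:\Z^n\to\C$ depend only on the first $k$ coordinates. Put $\delta_q\psi(\omega)=\psi(\omega+\Phi(q))-\psi(\omega)$ and $B_R=\{1,\dots,R\}^n$. Then
$$\Big|\sum_{\omega\in B_R}\sum_qg_q\,\delta_q\psi(\omega)\Big|\le CR^{(n-1)/2}\Big(\sum_{\omega\in B_R}\sum_q|\delta_q\psi(\omega)|^2\Big)^{1/2},$$
where $C$ is independent of $\psi$ and $R$.
\end{lem}

\begin{proof}
The kernel of an integer matrix is spanned by integer vectors, so we may assume that $g_q\in\Z$. Take a walk in $\Z^n$ from the origin which makes $|g_q|$ steps $\operatorname{sgn}(g_q)\Phi(q)$ for each $q$. Its endpoint has its first $k$ coordinates equal to zero. So the increments of $\psi$ along any translate of the walk sum to zero. That is,
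$$\sum_q\operatorname{sgn}(g_q)\sum_{l=1}^{|g_q|}\delta_q\psi(\omega+a_{q,l})=0\quad\text{for all }\omega,$$
with fixed $a_{q,l}\in\Z^n$. Sum this over the set $B'$ of those $\omega$ for which every $\omega+a_{q,l}$ lies in $B_R$. The result differs from the sum to be estimated by finitely many sums of $\pm\delta_q\psi$ over the sets $B_R\setminus(B'+a_{q,l})$. Each of these sets has $O(R^{n-1})$ points, and the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

In the next two lemmas we fix a flag $(N_0,\dots,N_n)$, a finite set $\mK_0\subset\mK$ and $\epsilon>0$. We write $P_k$ for the orthogonal projection onto $N_k$.

\begin{lem}\label{discs}
There exist
\begin{itemize}
\item finitely many closed discs in $\R^2$, whose doubles are disjoint and lie in $\{x_2>0\}$;
\item partitions $\pi_0,\dots,\pi_n$ of this set of discs, where $\pi_0$ has one class and $\pi_{k+1}$ refines $\pi_k$;
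\item a linear contraction $W$ on $\mK$, which commutes with constant matrices and whose range is supported in a compact set;
\end{itemize}
such that the following holds for all $F\in\mK_0$ and $0\le k\le n$.
\begin{enumerate}
\item[(a)] $\|WF\|\ge\|F\|-\epsilon$.
\item[(b)] $\|WP_kF-\nabla\phi\|\le\epsilon$ for some $\phi\in C_c^\infty(\clos{\R^3_+})$, supported in $\{x_2>0\}$, which is constant near the union of each class of $\pi_k$.
\item[(c)] $|(W(I-P_k)F,\nabla u)|\le\epsilon\|\nabla u\|$ whenever $u\in\dot H^1$ and $\gamma u$ is constant on the union of each class of $\pi_k$.
\end{enumerate}
\end{lem}

\begin{proof}
The projections $P_k$ depend continuously on $\phi_1,\dots,\phi_n$, so we may assume that these functions lie in $C_c^\infty(\clos{\R^3_+})$. Their gradients are independent modulo $\mG_0=\mJ^\perp$. Hence there are $J^1,\dots,J^n\in\mJ$ with $\int J^i\cdot\nabla\phi_j=\delta_{ij}$, and $\mJ\cap N_k^\perp$ is dense in $N_k^\perp$. As $W$ is to be a contraction, it suffices to prove, with arbitrarily small errors:
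\begin{itemize}
\item (a) for finitely many compactly supported fields;
\item (b) with $P_kF$ replaced by $\nabla\phi_j$, $j\le k$, or by one of finitely many elements of $\nabla C_c^\infty(\R^3_+)$;
\item (c) with $(I-P_k)F$ replaced by one of finitely many $J\in\mJ\cap N_k^\perp$.
\end{itemize}
Choose a box $Q=[-\ell,\ell]^2\times[0,\ell]$, with $\ell$ an integer, such that all these functions and fields, including the $J^i$, are supported in $Q$ away from its sides and top. We shall choose three parameters $h$, $R$ and $m$, in that order.

\emph{Discretisation.} Let $1/h$ be a large integer. Tile the base of $Q$ by squares $q$ of side $h$ and centre $c_q$, and let $\Delta_q$ be the concentric disc of radius $h/5$. Put
$$\Phi_j(q)=\lfloor\phi_j(c_q)/h\rfloor\in\Z.$$
For a corner square $q_0$ we have $\Phi(q_0)=0$. Let $\vartheta\in C_c^\infty(B(0,1/3))$ equal $1$ on $B(0,1/4)$, and set
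$$\phi_j^h=\phi_j+\sum_q\vartheta\big((x-c_q)/h\big)\big(h\Phi_j(q)-\phi_j\big).$$
Then $\phi_j^h=h\Phi_j(q)$ near $\Delta_q$. The correction has bounded gradient and lives in a layer of height $h$, so $\|\nabla\phi_j^h-\nabla\phi_j\|\lesssim h^{1/2}$.

For each of our fields $J\in\mJ$, let $g_q(J)=-\int_qJ_3$, so that $\sum_qg_q(J)=0$. If $u\in H^1(Q)$ has constant trace $u_q$ on each $\Delta_q$, then the trace and Poincar\'e inequalities give $\|\gamma u-u_q\|_{L_2(q)}\lesssim h^{1/2}\|\nabla u\|_{L_2(q\times(0,h))}$. By (\ref{flux}),
\begin{equation}\label{quad}
\Big|\int_QJ\cdot\nabla u-\sum_qg_qu_q\Big|\lesssim h^{1/2}\|\nabla u\|_{L_2(Q)}
\end{equation}
with $g=g(J)$. In particular $h\sum_qg_q(J)\Phi_j(q)=\int J\cdot\nabla\phi_j+O(h^{1/2})$. For $J=J^i$ these numbers form a matrix which is $I+O(h^{1/2})$. So for each of our $J\in\mJ\cap N_k^\perp$ there are coefficients $d_i=O(h^{1/2})$ such that $g=g(J)-\sum_{i\le k}d_ig(J^i)$ satisfies
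\begin{equation}\label{moments}
\sum_qg_q=0\quad\text{and}\quad\sum_qg_q\Phi_j(q)=0,\quad j\le k.
\end{equation}
Estimate (\ref{quad}) remains true with this $g$. Fix $h$ so small that the errors of order $h^{1/2}$ are acceptable.

\emph{Repetition.} For each $\omega\in B_R$ choose a horizontal translate $Q_\omega$ of $Q$ in $\{x_2>0\}$, these boxes being pairwise disjoint. Tile the base of $Q_\omega$ by the bases of $m^2$ horizontal translates of $Q/m$. Write each small box as $\sigma(Q)$, where $\sigma(x)=x/m+x_\sigma$, and let $\omega(\sigma)$ be the index of the large box containing it. Our discs are the $\sigma(\Delta_q)$. Give $\sigma(\Delta_q)$ the \emph{label} $\omega(\sigma)+\Phi(q)\in\Z^n$, and put two discs in the same class of $\pi_k$ when the first $k$ coordinates of their labels agree. Define
$$WF=c\,m\sum_\sigma(1_QF)\circ\sigma^{-1},\qquad c=(mR^n)^{-1/2}.$$
This operator is a contraction, and is isometric on fields supported in $Q$. So (a) holds.

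Property (b) is immediate for elements of $\nabla C_c^\infty(\R^3_+)$. To treat $\nabla\phi_j$ with $j\le k$, choose cut-off functions $\chi_\omega$ equal to $1$ near $Q_\omega$, with disjoint compact supports in $\{x_2>0\}$, and put
$$\phi=c\sum_\sigma\phi_j^h\circ\sigma^{-1}+ch\sum_{\omega\in B_R}\omega_j\chi_\omega .$$
Near each disc, $\phi$ equals $ch$ times the $j$th coordinate of the label. The first sum has gradient $W\nabla\phi_j^h$. For fixed $R$, the gradient of the second has norm $O(m^{-1/2})$. So (b) holds once $m$ is large.

For (c), let $u$ be as stated there. Its value on a disc is $\psi(\text{label})$, for some $\psi:\Z^n\to\C$ depending only on the first $k$ coordinates. Put $u_\sigma=u\circ\sigma$. By scaling,
$$\int WJ\cdot\nabla u=\frac cm\sum_\sigma\int_QJ\cdot\nabla u_\sigma\quad\text{and}\quad\sum_\sigma\|\nabla u_\sigma\|_{L_2(Q)}^2\le m\|\nabla u\|^2 .$$
There are $m^2R^n$ maps $\sigma$. So (\ref{quad}), (\ref{moments}) and the Cauchy--Schwarz inequality give
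$$\Big|\int WJ\cdot\nabla u-cm\sum_{\omega\in B_R}\sum_qg_q\,\delta_q\psi(\omega)\Big|\lesssim h^{1/2}\|\nabla u\|,$$
uniformly in $h$, $R$ and $m$. Now $\delta_q\psi(\omega)$ is the difference between the values of $u_\sigma$ on $\Delta_q$ and on $\Delta_{q_0}$, for each of the $m^2$ maps $\sigma$ with $\omega(\sigma)=\omega$. It is therefore at most $C_h\|\nabla u_\sigma\|_{L_2(Q)}$ in modulus. Averaging over these $\sigma$ yields
$$\sum_{\omega\in B_R}\sum_q|\delta_q\psi(\omega)|^2\le C_hm^{-1}\|\nabla u\|^2 .$$
By Lemma \ref{walk},
$$cm\Big|\sum_{\omega\in B_R}\sum_qg_q\,\delta_q\psi(\omega)\Big|\le C_hR^{-1/2}\|\nabla u\|,$$
uniformly in $m$. The same estimates apply to $\clos u$. Choosing $R$ large gives (c), and then choosing $m$ large gives (b).
\end{proof}

\subsection{Slots}

Smooth arcs have zero capacity in $\R^3$. Thus for any smooth compact arc there are functions $\zeta\in C_c^\infty(\R^3)$ which equal $1$ near the arc, are supported as close to it as we please, and have arbitrarily small $H^1$ norm. One obtains them by cutting off in the logarithm of the distance to the arc. We call them \emph{small cut-offs}.

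\begin{lem}\label{slots}
Let $W$ be as in Lemma \ref{discs}. There are numbers $\tau_0>\dots>\tau_n>0$ and a set $U\subset\R^2$, the image of $\{x_2<0\}$ under a compactly supported diffeomorphism, with the following property. For each $F\in\mK_0$ and each $k$ there are $G,E\in C_c^\infty(\clos{\R^3_+};\C^3)$, with $G=0$ near $\clos U$ and $E=0$ near $\R^2\setminus U$, such that
\begin{align*}
\|WP_kF-G\|+\tau_k\|\curl G\|&\le4\epsilon,\\
\|W(I-P_k)F-\curl E\|+\tau_k^{-1}\|E\|&\le4\epsilon .
\end{align*}
Moreover $|B\setminus U|\ge c_0|B|$ for each planar disc $B$ centred outside $U$, where $c_0>0$ is an absolute constant.
\end{lem}

\begin{proof}
We join the discs by pairwise disjoint smooth arcs in $\{x_2>0\}$, which meet the discs only at their endpoints, and do so at right angles. The arcs of \emph{level} $n$ join the discs in each class of $\pi_n$ into a tree. For $k=n-1,\dots,0$, the arcs of level $k$ join the trees within each class of $\pi_k$ into a single tree. A last arc, of level $-1$, joins a disc to the line $x_2=0$, again at right angles. No cycle is ever created, so the complement in the half-plane of what has been drawn stays connected, and the next arc can always be drawn.

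For each pair $(F,k)$ take $\phi$ from Lemma \ref{discs}(b). Each arc of level at least $k$ joins two discs near which $\phi$ has a common value $a$. Replace $\phi$ by $\phi-\zeta(\phi-a)$, where $\zeta$ is a small cut-off for that arc. Doing this for all such arcs, we arrange that $\|WP_kF-\nabla\phi\|\le2\epsilon$, and that $\nabla\phi$ vanishes on a neighbourhood of the discs, of $\{x_2\le0\}$, and of the arcs of level at least $k$. Record these neighbourhoods.

We now thicken the arcs to open bands, rounding the corners where they are attached. Each band is taken so thin that its closure lies in every neighbourhood of its arc recorded so far. For $k=n,\dots,0$ in turn, perform the following three steps.
\begin{enumerate}
\item Choose the bands of level $k$. Let $U_k$ be the union of the open discs and the bands of level at least $k$. Each class of $\pi_k$ lies in one component of $U_k$. By (\ref{perp}) and Lemma \ref{discs}(c), for each $F\in\mK_0$ there is a smooth compactly supported $E$, with $\supp E\cap\R^2\subset U_k$, such that $\|W(I-P_k)F-\curl E\|\le2\epsilon$.
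\item Choose $\tau_k$, larger than those already chosen, so that $\|E\|\le\epsilon\tau_k$ for all these $E$.
\item Let $\zeta$ be a small cut-off for the union of the arcs of level less than $k$. For the function $\phi$ belonging to $(F,k)$, put $G=(1-\zeta)\nabla\phi$. Then $\curl G=-\nabla\zeta\times\nabla\phi$. Since $\nabla\phi$ is bounded, we can choose $\zeta$ so that $\|G-\nabla\phi\|+\tau_k\|\curl G\|\le\epsilon$ for all $F\in\mK_0$. Record a neighbourhood of these arcs on which $\zeta=1$.
\end{enumerate}
Finally choose the band of level $-1$, and let $U$ be its union with $U_0$ and $\{x_2<0\}$. Every $G$ vanishes near $\clos U$, every $E$ vanishes near $\R^2\setminus U$, and the two estimates hold. The boundary of $U$ is a smoothly embedded line which agrees with the $x_1$-axis outside a compact set. The smooth Schoenflies theorem supplies the diffeomorphism.

It remains to check the density estimate. Before any band is added it holds with an absolute constant, because the doubles of the discs are disjoint. Add a band of width $\delta$, with corners rounded in a fixed manner at scale $\delta$. In discs of radius at least $K\delta$, the density of the complement drops by at most $C/K$, where $C$ depends only on the arc. Choose $K$ to make this loss as small as we please. Once $\delta$ is small, a disc of radius at most $K\delta$ which meets the band sees a slight distortion of a fixed picture: a straight strip, or a half-strip attached at right angles to a half-plane. The complements of these have an absolute density constant. Making the sum of the losses small gives the claim.
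\end{proof}

\subsection{Assembling the interface}

For each $p\in\mP$ choose a chart $\Psi_p$ from a neighbourhood of $0\in\R^3$ to a neighbourhood of $p=\Psi_p(0)$, under which $\R^3_+$ corresponds to $\Omega$ and $\R^2\cap\{x_2<0\}$ to $\Sigma_1'$. We may assume that $O_p=D\Psi_p(0)$ is a rotation.

List the pairs in $\mP\times\mF$ in a sequence in which each occurs infinitely often, and fix a dense sequence in $\mK$. For the $i$th pair $(p,\mN)$, apply Lemma \ref{slots} with $\epsilon=1/i$ and with $\mK_0$ the first $i$ terms of the dense sequence. This gives an operator $W^i$, numbers $\tau_k^i$ and a diffeomorphism $h_i$ of $\R^2$. Let $B_i$ be an open ball about the origin containing the supports of $h_i$, of the range of $W^i$, and of all the fields $G$ and $E$. Put
$$\Psi_i(x)=\Psi_p(a_ie_1+r_ix),\qquad a_i=2^{-i}a,\qquad t_k^i=r_i\tau_k^i,$$
where $a>0$ is small and fixed. Take $r_i$ so small that $t_0^i\le1/i$ and $r_i\operatorname{diam}B_i\le a_i^2$. The \emph{patches} $\Psi_i(B_i)$ are then disjoint, and accumulate only at $\mP$. Let $\rho_i=\Psi_ih_i\Psi_i^{-1}$ on the $i$th patch, extended by the identity to $\Sigma$. Let $\rho$ equal $\rho_i$ on the $i$th patch and the identity elsewhere.

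\begin{proof}[Proof of Theorem \ref{realise}(a)]
The maps $\rho_i^{\pm1}$ have a Lipschitz bound $K_i$ independent of $r_i$. They move points by at most the diameter $d_i$ of the patch. Hence
$$|\rho^{\pm1}(x)-\rho^{\pm1}(y)|\le|x-y|+\sum_i\min\{(K_i+1)|x-y|,\ 2d_i\}.$$
Since $\mu(r)/r\to\infty$ and $\mu$ is nondecreasing, the $i$th term is at most $2^{-i}\mu(|x-y|)$ once $r_i$ is small enough. By decreasing $r_i$ further, we make the length of $\partial\Sigma_1$ in the $i$th patch at most $2^{-i}$.

Consider a small ball of radius $r$ centred on $\Sigma_0$. If it meets at most one patch, then the area of $\Sigma_0$ in it is $\gtrsim r^2$ by Lemma \ref{slots} and the smoothness of $\Sigma_1'$. If it meets two or more, then each patch which it meets has $a_i\lesssim r$, and so their diameters sum to $O(ar)$. Off the patches, $\Sigma_0$ agrees with the smooth set $\Sigma\setminus\Sigma_1'$. As $a$ is small, the area is again $\gtrsim r^2$.
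\end{proof}

\begin{proof}[Proof of Theorem \ref{realise}(b)]
Let $i$ run through the indices belonging to a fixed pair $(p,\mN)$. For $F\in\mK$ supported in $B_i$, define
\begin{align*}
T_iF&=r_i^{-3/2}(O_pF)\circ\Psi_i^{-1},\\
T_i'F&=r_i^{-1/2}\big((D\Psi_i)^{-T}F\big)\circ\Psi_i^{-1},\\
T_i''F&=r_i^{1/2}\big((\det D\Psi_i)^{-1}(D\Psi_i)F\big)\circ\Psi_i^{-1}.
\end{align*}
The last two are normalised push-forwards of $1$-forms and $2$-forms, so $r_i\curl T_i'=T_i''\curl$. Since $r_i^{-1}D\Psi_i\to O_p$ uniformly on $B_i$, the three operators differ by $o(1)$ in norm, and they multiply norms by $1+o(1)$. Put $W_i=T_iW^i$. By Lemma \ref{discs}(a) and density, $\|W_iF\|\to\|F\|$ for all $F\in\mK$.

Fix $k$ and write $t=t_k^i$. Let $F$ be a term of the dense sequence, and for large $i$ let $G$ and $E$ be the corresponding fields from Lemma \ref{slots}. Then $G_i=T_i'G$ vanishes near $\clos{\Sigma_1}$, and $E_i=r_iT_i'E$ vanishes near $\Sigma_0$. So $G_i\in\dom(S^*)$ and $E_i\in\mV$, and
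$$\|W_iP_kF-G_i\|+t\|S^*G_i\|+\|W_i(I-P_k)F-SE_i\|+t^{-1}\|E_i\|\to0 .$$
By (\ref{r1}), (\ref{r2}), (\ref{r3}) and density, it follows that
\begin{equation}\label{limits}
\|R_tW_iF'-W_iF'\|\to0\quad\text{and}\quad\|R_tAW_iF''\|\to0
\end{equation}
for all $F'\in N_k$ and $F''\in N_k^\perp$.

Now let $F\in\mK$ be arbitrary, and put $F'=P^{M_p}_{N_k}F\in N_k$ and $F''=M_p(F-F')\in N_k^\perp$. Since $W^i$ commutes with constant matrices,
$$W_iF=W_iF'+A(p)W_iF''.$$
The supports of the fields $W_iF''$ shrink to $p$, so $\|(A-A(p))W_iF''\|\to0$. Together with (\ref{limits}), this gives $\|R_tW_iF-W_iF'\|\to0$.
\end{proof}

Theorem \ref{realise} is now proved, and with it Theorems \ref{criterion} and \ref{ball}.

\end{document}
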